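\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\xn}[2]{\|#1\|_{X_{#2}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title[Sharp criteria for small solitary waves]{Sharp criteria for small solitary waves in dispersive equations with inhomogeneous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the equation
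\[
u_t+(Lu-n(u))_x=0
\]
has small subcritical solitary waves, for $n$ asymptotically homogeneous of degree $1+p$ at zero and a symbol $m$ with its minimum at the origin. Such waves bifurcate from zero in $L^{2+p}\cap L^\infty$ if and only if $\liminf_{\xi\to0}(m(\xi)-m(0))|\xi|^{-p/(2+p)}=0$, and in $L^2\cap L^\infty$ if and only if the same holds with the exponent $p/2$. The symbol may be discontinuous, bounded, or of arbitrary growth.
\end{abstract}

\maketitle

\section{Introduction}
The Korteweg--de Vries, Benjamin--Ono and Whitham equations are all instances of
\begin{equation}\label{evolution}
u_t+(Lu-n(u))_x=0,
\end{equation}
where $n$ is a local nonlinearity and $\widehat{Lu}=m\hat u$ for a real, even symbol $m$. A decaying profile that travels with speed $\nu$ satisfies
\begin{equation}\label{steady}
-\nu u+Lu-n(u)=0.
\end{equation}
By a \emph{solitary wave} we mean a non-zero real solution $u\in L^2\cap C_0$ of \eqref{steady} with $m\hat u\in L^2$, where $C_0$ denotes the continuous functions vanishing at infinity. Its \emph{mass} is $\frac12\norm{u}{2}^2$.

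For a pure power $n$ of degree $1+p$ and a symbol of order $s\geq1$, solitary waves were constructed by Weinstein \cite{Weinstein} and by Albert, Bona and Saut \cite{ABS}, using the concentration--compactness method of Lions \cite{Lions}. Arnesen \cite{Arnesen} reached every order $s>p/(2+p)$ and every speed $\nu<\inf m$, for piecewise continuous symbols. For the homogeneous symbol $|\xi|^s$ this threshold cannot be lowered; see \cite{LPS} for $p=1$.

When $n$ is only known near zero, one looks for small waves. Ehrnstr\"om, Groves and Wahl\'en \cite{EGW}, and later Hildrum \cite{Hildrum}, found them for symbols of negative order that have an extremum of order $2j$ at the origin, provided $p<4j$. The paper \cite{Hildrum} also has a non-existence result for $p\geq4j$. Stefanov and Wright \cite{SW} need only a spectral gap at high frequencies, but their argument perturbs the KdV soliton and requires $p=1$ and a smooth, non-degenerate extremum. Choi, Hong and Seok \cite{CHS} reach supercritical powers for the pseudo-relativistic Schr\"odinger equation, also by perturbation. Non-local nonlinearities are treated in \cite{Marstrander}.

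The work closest to ours is that of M{\ae}hlen \cite{Maehlen}. He assumes that $n$ is locally Lipschitz with a remainder of higher power order, that $m(\xi)-m(0)$ is comparable to $|\xi|^{s'}$ for $|\xi|<1$ and to $|\xi|^s$ for $|\xi|>1$, that $m(\xi)(1+\xi^2)^{-s/2}$ is uniformly continuous, and that
\[
s>\frac{p}{2+p},\qquad s'>\frac p2.
\]
He then obtains a solitary wave of every small mass.

Our aim is to replace these sufficient conditions by necessary and sufficient ones. We shall see that the restriction on $s$, the upper growth bound and the continuity of $m$ can all be removed. The exponent $p/(2+p)$ is instead the exact threshold for $s'$, while $p/2$ is the exact threshold for waves of small mass.

\subsection{The assumptions and the main theorem}
We write $m_0=\inf m$ and $m_\infty=\liminf_{|\xi|\to\infty}m(\xi)$, and make the following assumptions.
\begin{enumerate}
\item[(A)] The function $n\colon\R\to\R$ is continuous and $n=n_p+n_r$, where
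\[
n_p(x)=c_\pm x|x|^p\quad\text{for }\pm x\geq0,\qquad p>0,\quad \max\{c_+,c_-\}>0,
\]
and $n_r(x)=o(|x|^{1+p})$ as $x\to0$.
\item[(B)] The symbol $m\colon\R\to\R$ is even and measurable, $m(\xi)>m(0)=m_0$ for $\xi\neq0$, and
\[
m(\xi)-m_0\lesssim m(\eta)-m_0\qquad\text{whenever }|\xi|\leq\min\{1,|\eta|\}.
\]
\item[(C)] At least one of the following holds.
\begin{enumerate}
\item[(C1)] There is an $\ell\in[0,m_\infty-m_0)$ such that $n(x)-n(y)\leq\ell(x-y)$ for all $y<x$ near zero.
\item[(C2)] The function $1/(1+m-m_0)$ is the Fourier transform of an element of $L^1+L^2$.
\end{enumerate}
\end{enumerate}
Condition (C1) holds for every locally Lipschitz $n$ if $m(\xi)\to\infty$. Since (B) implies $m_\infty>m_0$, it also holds for every symbol in (B) if
\begin{enumerate}
\item[(C3)] $n$ is Lipschitz near zero, and $n'(x)=O(|x|^p)$ almost everywhere.
\end{enumerate}
The size of the waves will be measured by
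\[
K(\omega)=\inf_{0<\xi\leq1}\frac{m(\xi)-m_0+\omega}{\xi^{p/(2+p)}},\qquad \omega\geq0.
\]

\begin{theorem}\label{main}
Assume \textup{(A)}, \textup{(B)} and \textup{(C)}.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=*]
\item If
\begin{equation}\label{speedcond}
\liminf_{\xi\to0}\frac{m(\xi)-m(0)}{|\xi|^{p/(2+p)}}=0,
\end{equation}
then there is an $\omega_*>0$ such that for every $\omega\in(0,\omega_*)$ there is a solitary wave of speed $\nu=m_0-\omega$ with
\begin{equation}\label{size}
\norm{u}{\infty}\lesssim\norm{u}{2+p}\simeq K(\omega)^{1/p},
\end{equation}
and $K(\omega)\to0$ as $\omega\to0$. If \eqref{speedcond} fails, then all solitary waves with $\nu\leq m_0$ satisfy $\norm{u}{\infty}+\norm{u}{2+p}\gtrsim1$.
\item If
\begin{equation}\label{masscond}
\liminf_{\xi\to0}\frac{m(\xi)-m(0)}{|\xi|^{p/2}}=0,
\end{equation}
then there is a $\mu_*>0$ such that for every $\mu\in(0,\mu_*)$ there is a solitary wave of mass $\mu$ and speed $\nu=m_0-\omega$ that satisfies \eqref{size}, with
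\[
0<\omega\lesssim\mu^{p/2},\qquad K(\omega)\simeq(\mu\omega)^{p/(2+p)}.
\]
If \eqref{masscond} fails, then all solitary waves with $\nu\leq m_0$ satisfy $\norm{u}{\infty}+\norm{u}{2}\gtrsim1$.
\end{enumerate}
Under \textup{(C1)} the waves constructed satisfy $\norm{u}{H^1}\lesssim\norm{u}{2}$. If $n$ is moreover Lipschitz near zero, then also $\norm{Lu}{H^1}\lesssim\norm{u}{2}$. The implicit constants depend only on $m$ and $n$.
\end{theorem}

For power-like symbols the theorem reads as follows. Part (ii) contains the main theorem of \cite{Maehlen}.

\begin{corollary}\label{powers}
Let $n$ be locally Lipschitz and satisfy \textup{(A)}. Let $m$ be even and measurable with
\[
m(\xi)-m(0)\simeq|\xi|^{s'}\ \text{ for }|\xi|\leq1,\qquad m(\xi)-m(0)\gtrsim|\xi|^{s}\ \text{ for }|\xi|>1,
\]
where $s'>0$ and $s\geq0$. If $s=0$, assume also \textup{(C1)}.
\begin{enumerate}[label=\textup{(\roman*)}]
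\item If $s'>p/(2+p)$, there is a solitary wave of speed $m(0)-\omega$ for every small $\omega>0$.
\item If $s'>p/2$, there is a solitary wave of every small mass $\mu>0$, and its speed $m(0)-\omega$ satisfies $\omega\simeq\mu^{s'p/(2s'-p)}$.
\end{enumerate}
In both cases $\norm{u}{H^{1+s}}^2\lesssim\norm{u}{2}^2\simeq\omega^{2/p-1/s'}$, and under \textup{(C3)} also $\norm{u}{\infty}\simeq\omega^{1/p}$. Outside these two ranges of $s'$, the lower bounds of Theorem~\ref{main}\,\textup{(I)} and \textup{(II)}, respectively, apply.
\end{corollary}

As an example, take the capillary--gravity Whitham symbol
\begin{equation}\label{capillary}
m(\xi)=\Big((1+T\xi^2)\frac{\tanh\xi}{\xi}\Big)^{1/2},\qquad T\geq\tfrac13.
\end{equation}
Here $s=\frac12$, so \cite{Maehlen} requires $p<2$, which excludes cubic nonlinearities. Theorem~\ref{main} gives small waves for every $p>0$, and since (C2) holds, $n$ need only be continuous. For quadratic $n$, it is left open in \cite{Maehlen} whether this equation has solitary waves of speed $\nu>m(0)$. We show in Proposition~\ref{supercritical} that it has none in $L^2$.

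The Whitham equation corresponds, after a reflection in space, to $m(\xi)=-(\tanh(\xi)/\xi)^{1/2}$. Under (C3) we obtain waves of small amplitude for every $p>0$. For $p\geq4$ their mass does not tend to zero, so they lie outside the scope of \cite{EGW,Hildrum}.

If both $c_+$ and $c_-$ are positive, the minimum of $m$ may be attained anywhere and in any manner. Assuming only $-\infty<m_0<m_\infty$, fix $R\geq1$ with $\inf_{|\xi|>R}m>m_0$ and set
\begin{equation}\label{kappa}
\kappa(\omega)=\inf\bigg\{\frac{\int(m-m_0+\omega)|\hat v|^2\,d\xi}{\norm{v}{2+p}^2}\ :\ 0\neq v\in L^2,\ \supp\hat v\subset[-R,R]\bigg\}.
\end{equation}

\begin{theorem}\label{general}
Let $m\colon\R\to\R$ be even and measurable with $-\infty<m_0<m_\infty$. Assume \textup{(A)} with $c_+,c_->0$, and either \textup{(C2)} or \textup{(C3)}. Then the conclusions of Theorem~\ref{main} hold with $\kappa$ in place of $K$, and with \eqref{speedcond} and \eqref{masscond} replaced by
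\begin{align}
\kappa(0)&=0,\label{speedcond2}\\
\liminf_{\omega\to0}\,\kappa(\omega)\,\omega^{-p/(2+p)}&=0,\label{masscond2}
\end{align}
respectively.
\end{theorem}

\subsection{The method}
We prove the two theorems together, taking $R=1$ under (B). Subtracting $m_0$ from $m$ and $\nu$, and replacing $u$ by $-u$ if necessary, we may assume that $m_0=0$ and $c_+>0$.

Following \cite{Maehlen,Hildrum} we truncate the nonlinearity, here at a small height $\delta\in(0,1]$. In Sections~\ref{sec:prelim}--\ref{sec:reg}, $n$ denotes the function that agrees with the original one on $[-\delta,\delta]$ and equals $n(\pm\delta)$ for $\pm x>\delta$. The term $n_p$ is left as it is. With $\omega=-\nu$, we solve
\begin{equation}\label{truncated}
(L+\omega)u=n(u),
\end{equation}
and verify at the end that $\norm{u}{\infty}\leq\delta$.

We work in the Hilbert space $X$ of real $u\in L^2$ with $\int m|\hat u|^2\,d\xi<\infty$, the Fourier transform being unitary. Let $N$ and $N_p$ be the primitives of $n$ and $n_p$ that vanish at zero, and put
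\begin{gather*}
\cQ(u)=\frac12\int u^2\,dx,\qquad \cL(u)=\frac12\int m|\hat u|^2\,d\xi,\\
\cN(u)=\int N(u)\,dx,\qquad \cN_p(u)=\int N_p(u)\,dx,\qquad\cE=\cL-\cN.
\end{gather*}
We write $\xn{u}{\omega}^2=2\cL(u)+2\omega\cQ(u)$. For $\omega>0$ these are equivalent norms on $X$.

Waves of prescribed speed are found by a mountain pass argument for $\cE+\omega\cQ$. To bound the Palais--Smale sequences we cut off a part of the functional for large norms, a device used for instance in \cite{JLC}. Waves of prescribed mass are found, as in \cite{EGW,Maehlen}, by minimizing $\cE$ for fixed $\cQ$. The long-wave test functions and the splitting into low and high frequencies also come from those two papers. The link between minimizers of small mass and the failure of a Gagliardo--Nirenberg inequality appears, for the biharmonic Schr\"odinger equation, in \cite{FJMM}.

Three points let us drop the earlier assumptions. First, the truncation controls the high frequencies in $L^2$ alone, so Sobolev embeddings are needed only at low frequencies, where everything is governed by $\kappa$. Second, we never cut functions off in space. We use weak limits and the Brezis--Lieb splitting \cite{BL}, in the spirit of \cite{BFV}, so no commutator estimate for $L$ is needed. Third, when $m$ is bounded and $X$ has no local compactness, we obtain compactness from the equation itself.

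\subsection{A closer look at the assumptions}
\subsubsection{The nonlinearity} Assumption (A) includes $n_p=c|x|^{1+p}$ with $c\neq0$ and $n_p=cx|x|^p$ with $c>0$. If $c_+,c_-<0$, then pairing \eqref{steady} with $u$ shows that there are no waves of small amplitude with $\nu\leq m_0$. The requirement $c_+,c_->0$ in Theorem~\ref{general} cannot be dropped; see Proposition~\ref{signchanging}.

\subsubsection{The condition \textup{(C)}} This condition is used only for local compactness and for the $L^\infty$-bound. It cannot be omitted, and the number $m_\infty-m_0$ in (C1) cannot be increased; see Proposition~\ref{lipschitzsharp}.

Condition (C2) allows any continuous $n$. It holds if $m\gtrsim|\xi|^s$ at infinity with $s>\frac12$. It also holds for any $s>0$ if, in addition, $m$ is $C^1$ with $|m'|\lesssim m/|\xi|$ at infinity. Indeed, the dyadic pieces $g_j$ of $1/(1+m-m_0)$ then satisfy $\norm{\hat g_j}{1}^2\lesssim\norm{g_j}{2}\norm{g_j'}{2}\lesssim2^{-2js}$ for large $j$.

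\subsubsection{The notion of smallness} The $L^{2+p}$-norm cannot be left out of the lower bound in (I). For $m=|\xi|^{1/3}$ and $n=x^2$, the Sobolev optimizers $c\lambda^{1/3}(1+\lambda^2x^2)^{-1/3}$ of \cite{Lieb} are solitary waves of speed zero. Their amplitude tends to zero with $\lambda$, while their $L^3$-norm is constant.

We leave two questions open. We do not know whether (C) is superfluous when $m(\xi)\to\infty$. In the range $p/(2+p)<s'<p/2$ we determine the order of the mass, but do not show that every large mass is attained.

\section{Preliminaries}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:reg} we assume the hypotheses of Theorem~\ref{main} or of Theorem~\ref{general}, and we put $q=2+p$. Implicit constants never depend on $\delta$, $\omega$ or $\mu$. We impose finitely many smallness conditions on $\delta$, and choose $\omega_*$ and $\mu_*$ afterwards.

With $\tau(x)=\min\{|x|,\delta\}$ we have, for small $\delta$,
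\begin{equation}\label{nbound}
|n(x)|\lesssim\tau(x)^{1+p}.
\end{equation}
If (C1) is assumed, it now holds for all $y<x$.

Since $n$ is continuous and $|n(x)|\lesssim|x|$, the functional $\cN$ is $C^1$ on $L^2$ with $\cN'(u)=n(u)$. Hence $\cE\in C^1(X)$. For $\omega>0$, the gradient of $\cE+\omega\cQ$ with respect to $\xn{\cdot}{\omega}$ is $u-(L+\omega)^{-1}n(u)$. Critical points therefore satisfy \eqref{truncated} in $L^2$.

Let $P$ be the projection onto the frequencies $|\xi|\leq R$. For a function called $u$ we always write
\[
v=Pu,\qquad w=u-Pu,\qquad Z(u)=\norm{v}{q}^q+\norm{w}{2}^2,
\]
and likewise $v_j,w_j$ for $u_j$. The choice of $R$, Bernstein's inequalities and \eqref{kappa} give
\begin{equation}\label{basic}
\begin{gathered}
\norm{w}{2}^2\lesssim\cL(u),\qquad \norm{v}{\infty}+\norm{v'}{q}\lesssim\norm{v}{q}\lesssim\norm{v}{2},\\
\kappa(\omega)\norm{v}{q}^2\leq\xn{u}{\omega}^2.
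\end{gathered}
\end{equation}
In particular $u\mapsto\cN_p(v)$ is $C^1$ on $X$. The next result says that this is the main part of $\cN$.

\begin{proposition}\label{remainder}
For $u\in L^2$,
\begin{equation}\label{crude}
|\cN(u)|+|\ip{n(u),u}|+\norm{n(u)}{2}^2\lesssim\int\tau(u)^pu^2\,dx\lesssim\norm{v}{q}^q+\delta^p\norm{w}{2}^2.
\end{equation}
Moreover, there is an $\varepsilon=\varepsilon(\delta)$, tending to zero with $\delta$, such that $\norm{v}{\infty}\leq\delta/2$ implies
\begin{equation}\label{fine}
|\cN(u)-\cN_p(v)|+|\ip{n(u),u}-q\cN_p(v)|\leq\varepsilon Z(u).
\end{equation}
\end{proposition}
\begin{proof}
The first inequality in \eqref{crude} follows from \eqref{nbound}. For the second, consider separately the points where $|v|\geq|w|$ and those where $|v|<|w|$.

For \eqref{fine}, let $|a|\leq\delta/2$ and $b\in\R$, and set
\[
F=|N(a+b)-N_p(a)|+|(a+b)n(a+b)-qN_p(a)|.
\]
Let $\theta=\sup_{0<|x|\leq\delta}|n_r(x)|/|x|^{1+p}$. If $|b|\leq\delta^{p/3}|a|$, then $|a+b|\leq\delta$, and $xn_p(x)=qN_p(x)$ gives
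\[
F\lesssim\theta|a|^q+|N_p(a+b)-N_p(a)|\lesssim(\theta+\delta^{p/3})|a|^q.
\]
Otherwise \eqref{nbound} gives $F\lesssim\delta^p(a^2+b^2)\lesssim\delta^{p/3}b^2$. Now integrate with $a=v(x)$ and $b=w(x)$.
\end{proof}

\section{Upper and lower bounds for $\kappa$}
The function $\kappa$ is finite, and is an infimum of increasing affine functions. Hence it is non-decreasing, bounded on $[0,1]$, and tends to $\kappa(0)$ as $\omega\to0$. By \eqref{basic} we also have $\kappa(\omega)\gtrsim\omega$. We now show that $\kappa$ is nearly attained by functions on which $\cN_p$ has no cancellation, and we compute it under (B).

\begin{proposition}\label{testfunction}
For every $\omega>0$ there is a non-zero $\phi=P\phi\in X$ with
\begin{equation}\label{test}
\xn{\phi}{\omega}^2\lesssim\kappa(\omega)\norm{\phi}{q}^2,\qquad \cN_p(\phi)\gtrsim\norm{\phi}{q}^q.
\end{equation}
Under \textup{(B)} we have $\kappa\simeq K$ on $[0,\infty)$. Moreover, \eqref{speedcond} is then equivalent to \eqref{speedcond2}, and \eqref{masscond} to \eqref{masscond2}.
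\end{proposition}
\begin{proof}
If $c_+,c_->0$, any near optimizer of \eqref{kappa} satisfies \eqref{test}. So assume (B). The definition of $K$ gives
\begin{equation}\label{homogeneous}
K(\omega)\int_{-1}^1|\xi|^{p/q}|\hat u|^2\,d\xi\leq\xn{u}{\omega}^2,
\end{equation}
and the Sobolev embedding $\dot H^{p/(2q)}\hookrightarrow L^q$ yields $\kappa\gtrsim K$.

Conversely, let $\varphi(x)=x^{-2}\sin^2(x/2)$ and $\phi=\varphi(k\,\cdot)$ with $0<k\leq1$. Then $\phi\geq0$, so $\cN_p(\phi)\simeq\norm{\phi}{q}^q\simeq k^{-1}$. As $\supp\hat\phi\subset[-k,k]$, assumption (B) gives
\[
\xn{\phi}{\omega}^2\lesssim(m(k)+\omega)k^{-1}\simeq(m(k)+\omega)k^{-p/q}\norm{\phi}{q}^2.
\]
Optimizing in $k$ proves both $\kappa\lesssim K$ and \eqref{test}.

By (B), $m$ is bounded away from zero on every interval $[k,1]$ with $k>0$. Thus $K(0)=0$ is equivalent to \eqref{speedcond}. For the same reason, if \eqref{masscond} fails then $m(\xi)\gtrsim\xi^{p/2}$ on $(0,1]$. In that case
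\[
m(\xi)+\omega\geq m(\xi)^{2/q}\omega^{p/q}\gtrsim\xi^{p/q}\omega^{p/q},
\]
so \eqref{masscond2} fails. Finally, if $\omega_j=m(\xi_j)=\epsilon_j\xi_j^{p/2}$ with $\xi_j,\epsilon_j\to0$, then $K(\omega_j)\leq2\epsilon_j^{2/q}\omega_j^{p/q}$, which gives \eqref{masscond2}.
\end{proof}

From here on we work only with $\kappa$, \eqref{speedcond2} and \eqref{masscond2}. We first note that $\kappa$ bounds every solution from below.

\begin{proposition}\label{lowerbound}
If $u\in X\setminus\{0\}$ solves \eqref{truncated} with $\omega\geq0$, then $v\neq0$ and
\[
\kappa(\omega)^{q/p}\lesssim\xn{u}{\omega}^2\lesssim\min\{\norm{v}{q}^q,\norm{u}{q}^q\}.
\]
\end{proposition}
\begin{proof}
We have $\xn{u}{\omega}^2=\ip{n(u),u}$. By \eqref{crude} and \eqref{basic}, this is bounded by a multiple of $\norm{u}{q}^q$, and also by a multiple of $\norm{v}{q}^q+\delta^p\cL(u)$. For small $\delta$ the last term can be absorbed, which proves the upper bound. If $v=0$, then $\cL(u)=0$ and so $w=0$ as well; hence $v\neq0$.

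Now $\kappa(\omega)\norm{v}{q}^2\lesssim\norm{v}{q}^q$ gives $\norm{v}{q}\gtrsim\kappa(\omega)^{1/p}$. Inserting this in the last inequality of \eqref{basic} proves the lower bound.
\end{proof}

\begin{corollary}\label{necessity}
Let $u$ be a solitary wave with $\nu\leq0$ and $\norm{u}{\infty}\leq\delta$. If \eqref{speedcond2} fails, then $\norm{u}{q}\gtrsim1$. If \eqref{masscond2} fails, then $\norm{u}{2}\gtrsim1$.
\end{corollary}
\begin{proof}
Such a wave solves \eqref{truncated}, so $\norm{u}{q}^p\gtrsim\kappa(\omega)\geq\kappa(0)$. If \eqref{masscond2} fails, then $\kappa(t)\gtrsim t^{p/q}$ for small $t$. This extends to all $t>0$, because $\kappa(t)\gtrsim t$. Taking $t=\norm{v}{q}^q/\norm{u}{2}^2$, we get
\[
t^{p/q}\norm{v}{q}^2\lesssim\xn{u}{t}^2=2\cL(u)+\norm{v}{q}^q\lesssim\norm{v}{q}^q.
\]
Since $t^{p/q}=\norm{v}{q}^p\norm{u}{2}^{-2p/q}$, this means that $\norm{u}{2}\gtrsim1$.
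\end{proof}

\section{A compactness result for approximate solutions}
Both existence proofs produce sequences that solve \eqref{truncated} up to a small error. In this section we extract a non-zero solution from such a sequence. Write $D_hu=u(\cdot+h)-u$.

\begin{lemma}\label{differences}
Assume \textup{(C1)}. There is an $R_1\geq R$, depending only on $m$ and $\ell$, such that for all $\omega>0$, $h\in\R$ and $u\in X$,
\[
\norm{D_hu}{2}^2\lesssim h^2\int_{|\xi|\leq R_1}\xi^2|\hat u|^2\,d\xi+\norm{r}{X_\omega^*}\xn{u}{\omega},
\]
where $r=(L+\omega)u-n(u)$.
\end{lemma}
\begin{proof}
Choose $\ell'>\ell$ and $R_1\geq R$ with $m(\xi)\geq\ell'$ for $|\xi|>R_1$. Pairing $r$ with $D_{-h}D_hu$ gives
\[
\xn{D_hu}{\omega}^2=\ip{D_hn(u),D_hu}+\ip{r,D_{-h}D_hu}\leq\ell\norm{D_hu}{2}^2+4\norm{r}{X_\omega^*}\xn{u}{\omega}.
\]
The left-hand side is at least $\ell'\norm{D_hu}{2}^2-\ell'\int_{|\xi|\leq R_1}|\widehat{D_hu}|^2\,d\xi$, and $|\widehat{D_hu}|\leq|h\xi\hat u|$.
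\end{proof}

\begin{proposition}\label{compactness}
Let $\omega>0$, and let $(u_j)$ be bounded in $X$ with
\[
(L+\omega)u_j-n(u_j)\to0\ \text{ in }X^*,\qquad\liminf_{j\to\infty}\norm{v_j}{q}>0.
\]
After translations, a subsequence converges weakly in $X$ and strongly in $L^2_{\mathrm{loc}}$ to a non-zero solution of \eqref{truncated}.
\end{proposition}
\begin{proof}
As $\norm{v_j}{q}^q\leq\norm{v_j}{\infty}^p\norm{u_j}{2}^2$, we can translate so that $\liminf|v_j(0)|>0$. Pass to a weakly convergent subsequence with limit $u$. The functional $u\mapsto(Pu)(0)$ is bounded on $L^2$, so $u\neq0$.

We claim that $(u_j)$ is precompact in $L^2_{\mathrm{loc}}$. Recall that (C3) implies (C1), so either (C1) or (C2) holds. Under (C1), Lemma~\ref{differences} gives $\norm{D_hu_j}{2}^2\leq Ch^2+o(1)$ as $j\to\infty$, uniformly in $h$. Thus $\sup_j\norm{D_hu_j}{2}\to0$ as $h\to0$, and the Kolmogorov--Riesz theorem applies.

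Under (C2) we have $1/(1+m)\in C_0+L^2$, so the set $\{m\leq M\}$ has finite measure for each $M$. The projection onto these frequencies is then a Hilbert--Schmidt operator from $L^2(\R)$ to $L^2(I)$, for each bounded interval $I$. The remaining part of $u_j$ has $L^2$-norm $O(M^{-1/2})$, uniformly in $j$. This proves the claim.

It follows that $u_j\to u$ in $L^2_{\mathrm{loc}}$. Hence $n(u_j)\rightharpoonup n(u)$ in $L^2$, and $u$ solves \eqref{truncated}.
\end{proof}

\section{Solutions of prescribed speed}
We use the mountain pass theorem without the Palais--Smale condition \cite[Theorem~2.2]{BN}. It states that if $J\in C^1(X)$, if $J\geq b>\max\{J(0),J(e_1)\}$ on a sphere centred at $0$, and if $e_1$ lies outside that sphere, then there is a sequence with $J'(u_j)\to0$ and $J(u_j)\to d\geq b$. Here $d$ is the infimum, over all paths from $0$ to $e_1$, of the maximum of $J$ along the path.

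\begin{proposition}\label{speed}
Assume \eqref{speedcond2}. There is an $\omega_*\in(0,1]$ such that for every $\omega\in(0,\omega_*)$, equation \eqref{truncated} has a non-zero solution with $\xn{u}{\omega}^2\lesssim\kappa(\omega)^{q/p}$.
\end{proposition}
\begin{proof}
\textit{The scale of the problem.} Write $\|\cdot\|=\xn{\cdot}{\omega}$, $\kappa=\kappa(\omega)$ and $\rho^2=\kappa^{q/p}$. If $\|u\|=t\rho$, then \eqref{basic} gives $\norm{v}{q}\leq t\kappa^{1/p}$, and so
\begin{equation}\label{scale}
\norm{v}{\infty}\lesssim t\kappa^{1/p},\qquad|\cN_p(v)|\leq C_1t^q\rho^2,\qquad Z(u)\lesssim(t^q+t^2)\rho^2.
\end{equation}
Let $e$ be the positive multiple of the function $\phi$ in \eqref{test} for which $\|e\|=\rho$. Then $\cN_p(e)\geq c_1\rho^2$. The constants $C_1,c_1>0$ are independent of $\delta$ and $\omega$, and so are the constants $t_0,\eta,D,M>0$ defined by
\begin{gather*}
C_1t_0^p=\tfrac14,\qquad \eta=\min\{1,t_0^2/16\},\\
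D=1+\max_{t\geq0}\big(\tfrac12t^2-c_1t^q\big),\qquad M^2=\tfrac{2q}{p}(D+2).
\end{gather*}

\textit{The modified functional.} Fix a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. Set
\[
\cR(u)=\chi\Big(\frac{\|u\|^2}{M^2\rho^2}\Big)\big(\cN(u)-\cN_p(v)\big),\qquad J(u)=\tfrac12\|u\|^2-\cN_p(v)-\cR(u).
\]
Then $J\in C^1(X)$, and $J=\cE+\omega\cQ$ where $\|u\|<M\rho$. Since $\kappa\to0$ as $\omega\to0$, we can choose $\omega_*$, depending on $\delta$, so that $\norm{v}{\infty}\leq\delta/2$ whenever $\|u\|\leq2M\rho$. By \eqref{fine} and \eqref{scale}, both $\cR(u)$ and $\ip{\cR'(u),u}$ are then $O(\varepsilon\rho^2)$ on all of $X$. So for small $\delta$,
\begin{equation}\label{smallR}
|\cR(u)|+|\ip{\cR'(u),u}|\leq\eta\rho^2,\qquad u\in X.
\end{equation}

\textit{The mountain pass.} We have $J(0)=0$, and $J\geq t_0^2\rho^2/8$ on the sphere $\|u\|=t_0\rho$. Moreover $J(te)\leq(\frac12t^2-c_1t^q+1)\rho^2$, which is at most $D\rho^2$ and is negative for large $t$. Hence there is a sequence with
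\[
J'(u_j)\to0,\qquad J(u_j)\to d\in[t_0^2\rho^2/8,\,D\rho^2].
\]
By \eqref{smallR} and the homogeneity of $\cN_p$,
\begin{align*}
\tfrac p2\|u_j\|^2&\leq qJ(u_j)-\ip{J'(u_j),u_j}+q\eta\rho^2,\\
p\,\cN_p(v_j)&\geq 2J(u_j)-\ip{J'(u_j),u_j}-2\eta\rho^2.
\end{align*}
The first inequality shows that $(u_j)$ is bounded, and then that $\limsup\|u_j\|^2\leq\frac{2q}p(D+1)\rho^2<M^2\rho^2$. Thus $J'(u_j)=(L+\omega)u_j-n(u_j)$ for large $j$. The second shows that $\liminf\cN_p(v_j)>0$. Proposition~\ref{compactness} now gives a non-zero solution with $\|u\|\leq M\rho$.
\end{proof}

\section{Near minimizers and strict subadditivity}
In this section and the next we assume \eqref{masscond2} and study
\[
I_\mu=\inf_{u\in U_\mu}\cE(u),\qquad U_\mu=\{u\in X:\cQ(u)=\mu\},\qquad0<\mu<\mu_*.
\]
We take $\mu_*$ so small that $\cQ(u)<\mu_*$ implies $\norm{v}{\infty}\leq\delta/2$. Then \eqref{fine} is always available. As $|\cN|\lesssim\cQ$, we have $I_\mu>-\infty$.

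\begin{lemma}\label{Ikappa}
If $t>0$ and $I_\mu\geq-2\mu t$, then $\kappa(t)\gtrsim(\mu t)^{p/q}$. In particular, $I_\mu<0$.
\end{lemma}
\begin{proof}
Take $\phi\in U_\mu$ satisfying \eqref{test} with $\omega=t$. For small $\delta$, \eqref{fine} gives
\[
\norm{\phi}{q}^q\lesssim\cN(\phi)\leq\cL(\phi)-I_\mu\leq\xn{\phi}{t}^2.
\]
Hence $\xn{\phi}{t}^2\lesssim\kappa(t)\xn{\phi}{t}^{4/q}$, that is, $\kappa(t)\gtrsim\xn{\phi}{t}^{2p/q}\geq(2\mu t)^{p/q}$. If $I_\mu\geq0$, this would hold for every $t>0$, contradicting \eqref{masscond2}.
\end{proof}

We call $u\in U_\mu$ a \emph{near minimizer} if $\cE(u)\leq I_\mu/2$. Although $N_p$ may change sign, $\cN$ has no significant cancellation on such functions.

\begin{proposition}\label{nearmin}
A near minimizer $u\in U_\mu$ satisfies
\begin{equation}\label{nearbounds}
\cL(u)+\tfrac12|I_\mu|\leq\cN(u)\leq2\cN_p(v),\qquad Z(u)\lesssim\cN(u).
\end{equation}
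Moreover, for $t\geq1$ with $t^2\mu<\mu_*$,
\begin{equation}\label{superquadratic}
\ip{n(tu),tu}-2\cN(tu)\geq\tfrac p4t^q\cN(u).
\end{equation}
\end{proposition}
\begin{proof}
The first inequality in \eqref{nearbounds} is the definition of a near minimizer, and it gives $\norm{w}{2}^2\lesssim\cN(u)$. Put $\sigma=\cN(u)/\mu$. Then $I_\mu\geq-2\mu\sigma$, so $\kappa(\sigma)\gtrsim\cN(u)^{p/q}$ by Lemma~\ref{Ikappa}. Since $\xn{u}{\sigma}^2\leq4\cN(u)$, we get from \eqref{basic} that
\[
\norm{v}{q}^2\leq\frac{4\cN(u)}{\kappa(\sigma)}\lesssim\cN(u)^{2/q}.
\]
Thus $Z(u)\lesssim\cN(u)$. For small $\delta$, \eqref{fine} then gives $\cN(u)\leq2\cN_p(v)$.

Finally, $Z(tu)\leq t^qZ(u)$ for $t\geq1$. By \eqref{fine}, the left-hand side of \eqref{superquadratic} is therefore at least $t^q(p\cN_p(v)-2\varepsilon Z(u))$. This suffices when $\delta$ is small.
\end{proof}

\begin{corollary}\label{subadditive}
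The map $\mu\mapsto I_\mu/\mu$ is strictly decreasing on $(0,\mu_*)$. Consequently $I_\mu<I_\lambda+I_{\mu-\lambda}$ for $0<\lambda<\mu<\mu_*$.
\end{corollary}
\begin{proof}
For a near minimizer $u\in U_\mu$ and $t\geq1$ with $t^2\mu<\mu_*$,
\[
\frac{d}{dt}\frac{\cE(tu)}{t^2}=-\frac{\ip{n(tu),tu}-2\cN(tu)}{t^3}\leq-\frac p8t^{p-1}|I_\mu|.
\]
Integrating and letting $\cE(u)\to I_\mu$, we find $t^{-2}I_{t^2\mu}\leq I_\mu-\frac18(t^p-1)|I_\mu|$. This is the first claim. The second follows by adding $I_\lambda>\frac\lambda\mu I_\mu$ and $I_{\mu-\lambda}>\frac{\mu-\lambda}\mu I_\mu$.
\end{proof}

\section{Solutions of prescribed mass}
The functional $\cE$ is $C^1$ and bounded below on $U_\mu$, which is a regular level set of $\cQ$. Ekeland's principle \cite[Theorem~3.1]{Ekeland} therefore provides a minimizing sequence $(u_j)\subset U_\mu$ and numbers $\omega_j$ with $\cE'(u_j)+\omega_ju_j\to0$ in $X^*$. We show that this sequence leads to a minimizer.

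\begin{proposition}\label{mass}
For $\mu\in(0,\mu_*)$ the infimum $I_\mu$ is attained by a solution $u$ of \eqref{truncated}, with
\[
0<\omega\lesssim\mu^{p/2},\qquad\xn{u}{\omega}^2\simeq\mu\omega\simeq\kappa(\omega)^{q/p}.
\]
\end{proposition}
\begin{proof}
We may assume that each $u_j$ is a near minimizer. Then $\cL(u_j)\leq\cN(u_j)\lesssim\mu$, so $(u_j)$ is bounded in $X$. Pairing with $u_j$ gives
\begin{equation}\label{multiplier}
2\mu\omega_j=\big(\ip{n(u_j),u_j}-2\cN(u_j)\big)-2\cE(u_j)+o(1).
\end{equation}
So $(\omega_j)$ is bounded, and by \eqref{superquadratic} a subsequence converges to some $\omega\geq|I_\mu|/\mu>0$. Also $\cN_p(v_j)\geq|I_\mu|/4$ by \eqref{nearbounds}. By Proposition~\ref{compactness} we may assume that $u_j\to u\neq0$ weakly in $X$ and strongly in $L^2_{\mathrm{loc}}$, where $u$ solves \eqref{truncated}.

\textit{No mass is lost.} Put $r_j=u_j-u$ and $\lambda=\cQ(u)\in(0,\mu]$. Weak convergence gives
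\[
\cQ(r_j)\to\mu-\lambda,\qquad\cL(u_j)=\cL(u)+\cL(r_j)+o(1).
\]
Next consider $N(u_j)-N(u)-N(r_j)$. It tends to zero in $L^1(-A,A)$ for every $A$. It is also bounded by a multiple of $|u||r_j|+u^2$, so its integral over $|x|>A$ is small for large $A$, uniformly in $j$. Altogether, $\cE(u)+\cE(r_j)\to I_\mu$.

Suppose that $\lambda<\mu$. Multiplying $r_j$ by factors that tend to $1$ places it in $U_{\mu-\lambda}$, and changes $\cE(r_j)$ by $o(1)$ because $\cE'$ is bounded on bounded sets. Hence $I_\mu\geq I_\lambda+I_{\mu-\lambda}$, contradicting Corollary~\ref{subadditive}. So $\lambda=\mu$ and $u_j\to u$ in $L^2$. Then $\cN(u_j)\to\cN(u)$, and $u$ is a minimizer by the weak lower semicontinuity of $\cL$.

\textit{The estimates.} The identity \eqref{multiplier} holds for $u$ and $\omega$ without the error term. With \eqref{superquadratic} it gives $2\mu\omega\geq\frac p4\cN(u)\geq\frac p4\cL(u)$, so $\xn{u}{\omega}^2\simeq\mu\omega$. Proposition~\ref{lowerbound} and \eqref{basic} now yield
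\[
\kappa(\omega)^{q/p}\lesssim\mu\omega\lesssim\norm{v}{q}^q\lesssim\mu^{1+p/2}.
\]
Finally, $I_\mu\geq-\mu\omega$, so Lemma~\ref{Ikappa} gives $\mu\omega\lesssim\kappa(\omega)^{q/p}$.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}
It remains to show that our solutions do not reach the height of the truncation.

\begin{proposition}\label{regularity}
Let $u\in X$ solve \eqref{truncated} with $0<\omega\leq1$, and suppose that $a\coloneqq\kappa(\omega)^{-1/2}\xn{u}{\omega}\leq1$. Then $u\in C_0$ and $\norm{u}{\infty}\lesssim a$. Under \textup{(C1)} we also have $\norm{u}{H^1}\lesssim\norm{u}{2}$.
\end{proposition}
\begin{proof}
As $\kappa(\omega)\lesssim1$, the bounds \eqref{basic} and \eqref{crude} give
\[
\norm{v}{\infty}+\norm{v'}{q}+\norm{w}{2}+\norm{n(u)}{2}\lesssim a,\qquad\int\tau(u)^pu^2\,dx\lesssim1.
\]
Since $v\in C_0$, we need only consider $w$. Under (C1), we apply Lemma~\ref{differences} with $r=0$ and let $h\to0$. This shows that $u\in H^1$ and
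\begin{equation}\label{H1}
\norm{u'}{2}\lesssim\norm{v'}{2}+\norm{w}{2}\lesssim\norm{u}{2}.
\end{equation}
The hypotheses of the two theorems leave three cases.

\textit{The case of \textup{(B)} and \textup{(C1)}.} By \eqref{homogeneous} and $K\simeq\kappa$ we have $\norm{v'}{2}\lesssim a$. So \eqref{H1} gives $\norm{w}{\infty}\lesssim\norm{w}{H^1}\lesssim a$.

\textit{The case of \textup{(C3)}.} Here $u\in H^1$ and $|n(u)'|\lesssim\tau(u)^p|u'|$. Since $m\gtrsim1$ for $|\xi|>R$, the equation and H\"older's inequality give
\[
\norm{w'}{2}\lesssim\norm{n(u)'}{2}\lesssim\delta^p\norm{w'}{2}+\Big(\int\tau(u)^{2q}\,dx\Big)^{p/(2q)}\norm{v'}{q}.
\]
The integral is bounded, because $\tau(u)^{2q}\leq\tau(u)^pu^2$. For small $\delta$ we again obtain $\norm{w}{H^1}\lesssim a$.

\textit{The case of \textup{(C2)}.} Write $(L+1)^{-1}f=(G_1+G_2)*f$ with $G_1\in L^1$ and $G_2\in L^2$. As $L^1\cap L^2$ is dense in $L^1$, we may assume that $\norm{G_1}{1}\leq\frac14$. The function $g=(1-P)n(u)$ satisfies $\norm{g}{2}\lesssim a$ and $\norm{g}{\infty}\leq\norm{n(u)}{\infty}+Ca<\infty$. From $(L+1)w=g+(1-\omega)w$ we get
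\[
w-(1-\omega)G_1*w=G_1*g+G_2*\big(g+(1-\omega)w\big).
\]
The right-hand side belongs to $C_0$, with norm at most $\frac14\norm{n(u)}{\infty}+Ca$. It also belongs to $L^2$, since the left-hand side does. The Neumann series for $w$ thus converges in both spaces. Hence $w\in C_0$ and
\[
\norm{u}{\infty}\leq\tfrac13\norm{n(u)}{\infty}+Ca.
\]
For small $\delta$ we have $|n(x)|\leq|x|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{general}]
By Proposition~\ref{testfunction} it is enough to prove the statements in terms of $\kappa$. Fix $\delta$ as required above. The non-existence statements then follow from Corollary~\ref{necessity}.

The solutions of Propositions~\ref{speed} and \ref{mass} satisfy $\xn{u}{\omega}^2\lesssim\kappa(\omega)^{q/p}$, so $a\lesssim\kappa(\omega)^{1/p}$. Both $\omega$ and $\kappa(\omega)$ are as small as we like once $\omega_*$ and $\mu_*$ are small. Proposition~\ref{regularity} then gives $\norm{u}{\infty}\lesssim\kappa(\omega)^{1/p}$, and in particular $\norm{u}{\infty}\leq\delta$. Hence $u$ is a solitary wave of the original equation. By \eqref{crude} and \eqref{basic},
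\[
\norm{u}{q}^q=\int\tau(u)^pu^2\,dx\lesssim Z(u)\lesssim\kappa(\omega)^{q/p},
\]
and Proposition~\ref{lowerbound} gives the reverse inequality. This proves \eqref{size}. The $H^1$-bound on $u$ is in Proposition~\ref{regularity}, and the one on $Lu$ follows from $Lu=\nu u+n(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{powers}]
Assumptions (B) and (C1) hold. Conditions \eqref{speedcond} and \eqref{masscond} mean $s'>p/q$ and $s'>p/2$, respectively. The $H^{1+s}$-bound follows from the bounds on $u$ and $Lu$ in $H^1$.

Let $\gamma=1-p/(qs')>0$. The inequality $\xi^{s'}+\omega\geq\xi^{p/q}\omega^\gamma$ gives $K(\omega)\gtrsim\omega^\gamma$ for all $\omega>0$. The choice $\xi=\omega^{1/s'}$ gives $K(\omega)\simeq\omega^\gamma$ for $\omega\leq1$. By Proposition~\ref{lowerbound} and \eqref{basic}, our waves satisfy
\[
\omega^\gamma\norm{v}{q}^2\simeq\xn{u}{\omega}^2\simeq\omega^{q/p-1/s'}.
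\]
So for $t\geq1$,
\[
t^\gamma\xn{u}{\omega}^2\lesssim\kappa(t\omega)\norm{v}{q}^2\leq\xn{u}{\omega}^2+t\omega\norm{u}{2}^2.
\]
A large fixed $t$ shows that $\omega\norm{u}{2}^2\simeq\xn{u}{\omega}^2$. Hence $\norm{u}{2}^2\simeq\omega^{2/p-1/s'}$, which also gives the speed in (ii).

Now assume (C3) and put $A=\norm{u}{\infty}$. From $\omega\norm{u}{2}^2\leq\ip{n(u),u}\lesssim A^p\norm{u}{2}^2$ we get $A\gtrsim\omega^{1/p}$. Pairing the differentiated equation with $u'$ gives $2\cL(u')\leq CA^p\norm{u'}{2}^2$. As $A$ is small, there is a $k\leq1$ with $k\simeq A^{p/s'}$ and $m(\xi)\geq2CA^p$ for $|\xi|>k$. Therefore
\[
\int_{|\xi|>k}\xi^2|\hat u|^2\,d\xi\leq\int_{|\xi|\leq k}\xi^2|\hat u|^2\,d\xi\leq k^{2-p/q}B^2,
\]
where $B^2=\int_{-1}^1|\xi|^{p/q}|\hat u|^2\,d\xi\lesssim\omega^{2\gamma/p}$ by \eqref{homogeneous}. The Cauchy--Schwarz inequality on $|\xi|\leq k$ and on $|\xi|>k$ yields
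\[
A\leq\norm{\hat u}{1}\lesssim k^{1/q}B\lesssim A^{1-\gamma}\omega^{\gamma/p}.
\]
Thus $A\lesssim\omega^{1/p}$.
\end{proof}

\section{Three non-existence results}
We end with the results announced in the introduction. From now on $n$ is not truncated. The first example satisfies (A), (B), \eqref{speedcond} and \eqref{masscond}, with $p=1$ and $m_\infty-m_0=1$. The inequality in (C1) holds for every $\ell>\lambda$, so Theorem~\ref{main} applies when $0\leq\lambda<1$.

\begin{proposition}\label{lipschitzsharp}
Let $m(\xi)=\xi^2/(1+\xi^2)$ and $n(x)=x^2+\frac\lambda2x^3\sin(x^{-2})$, with $\lambda>1$. There is no solitary wave of speed $\nu=-\omega$ for $0<\omega<\lambda-1$.
\end{proposition}
\begin{proof}
Let $g(y)=(1+\omega)y-n(y)$. Near zero $g(y)$ has the sign of $y$, whereas $g'<0$ at points that accumulate at zero from both sides. So $g$ is not injective on any interval with zero as an endpoint.

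Suppose $u$ is a solitary wave, and put $z=(1-\partial_x^2)^{-1}u\in C^2\cap C_0$. Since $Lu=u-z$, we have
\[
z=g(u),\qquad z''=\omega u-n(u).
\]
Choose $\eta\in(0,\norm{u}{\infty})$ so that $g(y)$ and $\omega y-n(y)$ have the sign of $y$ for $0<|y|\leq\eta$. Let $x_0$ be the largest point with $|u(x_0)|=\eta$. On $[x_0,\infty)$ we have $zz''\geq0$, so $z^2$ is convex there. As $z^2$ tends to zero, it decreases strictly until it reaches zero at some $x_1\leq\infty$. Thus $g(u)$ is injective on $[x_0,x_1)$, where $u$ takes every value strictly between $u(x_0)$ and $0$. This makes $g$ injective on that range, a contradiction.
\end{proof}

In the second example $c_+=1$ and $c_-=-1$, while the other hypotheses of Theorem~\ref{general} hold. Testing \eqref{kappa} with $\cos(x)\varphi(\sqrt\omega x)$, for $R=2$ and $\varphi$ as in Proposition~\ref{testfunction}, gives $\kappa(\omega)\lesssim\omega^{5/6}$. So both \eqref{speedcond2} and \eqref{masscond2} are satisfied.

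\begin{proposition}\label{signchanging}
Let $m(\xi)=(\xi^2-1)^2$ and $n(x)=x^2-\lambda x^3$. For large $\lambda$ there is no solitary wave with $\nu\leq0$.
\end{proposition}
\begin{proof}
Let $\psi$ be smooth and even, equal to $1$ near $\pm1$, and supported where $\big||\xi|-1\big|\leq\frac14$. Write $u=u_1+u_2$ with $\hat u_1=\psi\hat u$. No three points of $\supp\psi$ add up to zero, so $\int u_1^3\,dx=0$. Also $\norm{u_1}{4}\lesssim\norm{u}{4}$ and $\norm{u_2}{2}^2\lesssim\cL(u)$. Hence
\[
\int u^3\,dx=\int u_2(u^2+uu_1+u_1^2)\,dx\leq\cL(u)+C\norm{u}{4}^4,
\]
with $C$ independent of $\lambda$. For a solution with $\nu\leq0$ we have $2\cL(u)\leq\int u^3\,dx-\lambda\norm{u}{4}^4$. This forces $u=0$ if $\lambda>C$.
\end{proof}

Our theorems concern speeds $\nu\leq m_0$. For the capillary--gravity Whitham equation with strong surface tension, a Pohozaev identity shows that nothing is lost by this. Recall that \cite{Arnesen} provides waves of every speed $\nu<1$.

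\begin{proposition}\label{supercritical}
Let $m$ be given by \eqref{capillary}, and let $n(x)=cx^2$. There is no solitary wave of speed $\nu\geq1$.
\end{proposition}
\begin{proof}
Let $u$ be a solitary wave. Since $m\simeq(1+|\xi|)^{1/2}$ and $H^\sigma\cap L^\infty$ is an algebra for $\sigma\geq0$, we have $u\in H^\sigma$ for every $\sigma$. Take a real $\phi\in C_c^\infty$ with $\phi'(0)=1$, and put $\phi_r=r\phi(\cdot/r)$. Symmetrizing in $\xi$ and $\eta$, we find
\[
\ip{Lu,\phi_ru'}=\frac1{2\sqrt{2\pi}}\iint\widehat{\phi_r'}(\xi-\eta)\,\frac{\eta m(\xi)-\xi m(\eta)}{\xi-\eta}\,\hat u(\eta)\overline{\hat u(\xi)}\,d\eta\,d\xi.
\]
The quotient is continuous and $O(1+|\eta|)$, because $m'$ is bounded and continuous. Moreover $(2\pi)^{-1/2}\widehat{\phi_r'}$ is an approximate identity as $r\to\infty$. So the expression tends to $\frac12\int(\xi m'-m)|\hat u|^2\,d\xi$. Pairing \eqref{steady} with $\phi_ru'$ and with $u$ therefore gives
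\[
\frac12\int(\xi m'-m+\nu)|\hat u|^2\,d\xi=-\frac c3\int u^3\,dx=-\frac13\int(m-\nu)|\hat u|^2\,d\xi,
\]
that is,
\begin{equation}\label{pohozaev}
\int(3\xi m'-m+\nu)|\hat u|^2\,d\xi=0.
\end{equation}

With $F=m^2$ and $y=2\xi>0$, a computation gives
\begin{align*}
2\cosh^2(\xi)\,(\xi F'-F+1)&=3+\cosh y-\frac{4\sinh y}{y}+\frac{Ty^2}2\\
&=\Big(\frac T2-\frac16\Big)y^2+\sum_{j\geq2}\frac{(2j-3)y^{2j}}{(2j+1)!}>0.
\end{align*}
Thus $(F-1)/\xi$ increases strictly from its limit $0$ at the origin, and so $m>1$ for $\xi\neq0$. Furthermore $2\xi mm'>m^2-1>m(m-1)$, whence $3\xi m'>m-1$. For $\nu\geq1$ the weight in \eqref{pohozaev} is therefore positive almost everywhere, and $u=0$.
\end{proof}

\end{document}
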